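\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\hz}{\hat{\bf z}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\title{Casimir effect between dielectrics with three-dimensional disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Casimir interaction between two thick slabs, a distance $\ell$ apart, whose dielectric tensors vary randomly in all three directions. For any ergodic disorder of bounded contrast we prove that the long-distance interaction is self-averaging and is given by the Lifshitz formula with the bulk effective tensors. For disorder of finite range $\lambda$ the error is of relative order $\lambda/\ell$, with retardation included and uniformly in temperature. We obtain the term of this order exactly from a variational principle. For the thermal interaction of isotropic media it amounts to a displacement of each face, and we prove that it is generically non-zero, so that the rate is optimal.
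\end{abstract}

\maketitle

The Lifshitz theory \cite{dzy,par} expresses the Casimir, or van der Waals, interaction between two homogeneous plates through their dielectric functions at imaginary frequencies. Porous solids, polycrystals and composites are not homogeneous, and for them it is customary to insert an effective dielectric function into the Lifshitz formula \cite{esq}. This raises two questions: (i) whether the replacement becomes exact when the separation $\ell$ is large compared with the microstructure, and (ii) what the error is.

Dean, Horgan, Naji and Podgornik \cite{dean1} studied the first question for the zero-frequency (thermal) interaction between randomly layered slabs. In that geometry each lateral Fourier mode obeys a Riccati equation. By a decorrelation argument they found that the interaction tends to the effective medium value at large $\ell$, whereas at small $\ell$ it is sample dependent. In Ref.~\cite{dean2} they added a weak disorder expansion and simulations, and asked whether the effective medium result can be proved when the dielectric function varies in all directions. The lateral modes are then coupled and the scalar Riccati equation is lost. Later work has treated heterogeneous plates to second order in the contrast \cite{azari}, the long-distance limit for lamellar gratings \cite{intra}, and an atom above a dilute gas of scatterers \cite{cher}. Interface and boundary layer estimates are also known for scalar elliptic equations with random coefficients \cite{josien,bella}, but they do not address the functional determinant. We know of no answer to the question of Ref.~\cite{dean2}.

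We consider two non-magnetic slabs, (1) in $z<0$ and (2) in $z>\ell$, separated by a homogeneous medium with dielectric function $\epsilon_0$. At each imaginary frequency, slab $i$ is cut from a real, symmetric, measurable random tensor field $\epsilon_i(\bx)$ which is statistically homogeneous and ergodic in three dimensions. The two fields need not be independent, provided that their joint statistics is invariant under translations parallel to the faces. We assume that
\begin{equation}
\Lambda^{-1}\le \epsilon_i(\bx)/\epsilon_0\le\Lambda
\label{contrast}
\end{equation}
at all frequencies, where $\Lambda$ is finite but arbitrary. Layered media, and periodic media with a uniformly distributed offset, are special cases. Until stated otherwise, dielectric functions are measured in units of $\epsilon_0$. The letter $C$ denotes constants depending only on $\Lambda$, and angled brackets denote the disorder average.

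The effective tensor $\epsilon^{(e)}$ of either medium is defined in the bulk. For each Cartesian unit vector ${\bf e}_j$ there are unique statistically homogeneous vector fields $X_j$, $Y_j$, of zero mean and finite variance, such that \cite{jko}
\begin{equation}
\begin{gathered}
\epsilon\,({\bf e}_j+X_j)=\epsilon^{(e)}{\bf e}_j+Y_j,\\
\nabla\times X_j=0,\qquad \nabla\cdot Y_j=0 .
\end{gathered}
\label{bulk}
\end{equation}
They are the fluctuations of the electric and displacement fields, and $\langle X_j\cdot Y_l\rangle=0$. The constant tensor $\epsilon^{(e)}$ is symmetric and obeys Eq.~(\ref{contrast}). Let $d\mu(\bq)$ be the sum of the power spectra of all the $X_j$ and $Y_j$, and put
\begin{equation}
M(\rho)=\int d\mu(\bq)\min\Big(1,\frac{\rho}{q}\Big),\qquad
a=\int\frac{d\mu(\bq)}{q}.
\label{modulus}
\end{equation}
By ergodicity $\mu$ has no atom at $\bq=0$, so $M(\rho)\to0$ as $\rho\to0$. If the length $a$ is finite then $M(\rho)\le a\rho$.

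In this letter we show that $M(1/\ell)$ bounds the error of the effective medium approximation at every separation and frequency, Eqs.~(\ref{main1}) and (\ref{main2}). This answers the question of Ref.~\cite{dean2} in the affirmative, and does so for the full retarded theory. For disorder of finite range the bound takes the explicit form (\ref{rate}). We then find the first correction to the effective medium result at arbitrary contrast, Eqs.~(\ref{next}) and (\ref{shift}), and show that it is generically non-zero. The main tool is an exact identity, Eq.~(\ref{diag}), for the reflection from a random half-space.

The interaction free energy of two finite bodies is given by the scattering formula \cite{kk,rahi}
\begin{equation}
F=k_BT{\sum_{n\ge0}}'\cG(\xi_n),\quad
\cG=\ln\det(1-\cT_1\Gamma\cT_2\Gamma),
\label{tgtg}
\end{equation}
where $\xi_n=2\pi nk_BT/\hbar$ and the prime halves the term $n=0$. That term is the thermal interaction of Ref.~\cite{dean1}. Here $\cT_i=\chi_i(1+\Gamma\chi_i)^{-1}$, with $\chi_i=\epsilon_i-1$ inside body $i$ and zero outside. The operator $\Gamma$ has the Fourier symbol
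\begin{equation}
\Gamma(\bq)=\frac{\kappa^2+\bq\bq^{T}}{\kappa^2+q^2},\qquad 0\le\Gamma\le1,
\end{equation}
where $\kappa\ge\xi/c$ is $\xi$ divided by the speed of light in the gap. Since $1+\Gamma^{1/2}\chi\Gamma^{1/2}\ge\Lambda^{-1}$, the inverse of $1+\Gamma\chi$ has norm at most $C$. Thus $\cT$ is bounded and self-adjoint, and by the resolvent identity it is continuous under strong operator convergence of $\chi$ and $\Gamma$. It also increases with $\chi$, because $\delta\cT=(1+\chi\Gamma)^{-1}\delta\chi\,(1+\Gamma\chi)^{-1}$.

We describe each slab in its own frame, in which it lies in $z>0$; this requires a reflection for slab (1). Let $\br=(x,y)$, let $\bk$ be the conjugate wave-vector, and put $\rho=(\kappa^2+k^2)^{1/2}$. A pair of amplitudes $\alpha=(\alpha_{\rm TE},\alpha_{\rm TM})$ defines the incident wave
\begin{equation}
W\alpha=\frac{\theta(z)e^{-\rho z}}{\sqrt{2\rho}}
\big[\alpha_{\rm TE}\,\kappa\,\hz\times\hk+\alpha_{\rm TM}(\rho\hk+ik\hz)\big],
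\end{equation}
where $\theta$ is the step function, and $\|W\|\le1$. Taking the residue of $\Gamma$ at $q_z=i\rho$ shows that propagation from one slab to the other is given by $We^{-\rho\ell}W^\dagger$. In terms of the reflection operators $R_i=W^\dagger\cT_iW$ and of $S=e^{-\rho\ell/2}$ we therefore have
\begin{equation}
\cG=-\sum_{\nu\ge1}\frac1\nu\,{\rm Tr}\,(N_1N_2)^\nu,\qquad N_i=SR_iS .
\label{series}
\end{equation}

For a uniform isotropic half-space $R$ is diagonal, with the Fresnel entries $(\rho'-\rho)/(\rho'+\rho)$ and $(\epsilon\rho-\rho')/(\epsilon\rho+\rho')$, where $\rho'=(\epsilon\kappa^2+k^2)^{1/2}$. Neither exceeds $|\epsilon-1|/(\epsilon+1)$ in modulus. This has two consequences. First, by monotonicity any body obeying Eq.~(\ref{contrast}) has
\begin{equation}
\|R\|\le\Delta_\Lambda=\frac{\Lambda-1}{\Lambda+1}<1,
\label{contract}
\end{equation}
so the series (\ref{series}) converges geometrically. Second, for constant $\chi$ we have $\cT=(\chi^{-1}+\Gamma)^{-1}$, with $\Gamma$ restricted to $z>0$. The bound $\|R\|\le1$ then says that $WW^\dagger\le\chi^{-1}+\Gamma$ if $\chi>0$, and $WW^\dagger\le|\chi|^{-1}-\Gamma$ if $-1<\chi<0$. Letting $\chi\to\infty$ and $\chi\to-1$ gives, for every field $f$ supported in $z>0$,
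\begin{equation}
\|W^\dagger f\|^2\le\min\big[(f,\Gamma f),\,(f,(1-\Gamma)f)\big].
\label{mirror}
\end{equation}

To define the free energy per unit area, take the bodies to be cubes facing each other over a square $\Omega$ of area $A$. The trace in Eq.~(\ref{series}) is $\int d\br\,K_\nu(\br)$, where
\begin{equation}
K_\nu(\br)=\sum_{\rm TE,TM}(\phi_\br,R_1S^2R_2S^2\cdots S^2R_2\,\phi_\br).
\label{local}
\end{equation}
There are $2\nu$ factors $R_i$, and $\phi_\br$ is the square-integrable function obtained by applying $S$ to a delta function at $\br$ with the given polarization. Since $\cT_i$ acts only inside its body, $|K_\nu(\br)|\le C\Delta_\Lambda^{2\nu-2}\int_\Omega d\br'\,h(\br'-\br)$, where $h=\sum\int dz\,|W\phi_0|^2$ is integrable. Points outside $\Omega$, or within a fixed distance of its edge, thus contribute $o(A)$. As the distance from an interior point $\br$ to the edge grows, strong continuity of $\cT$ shows that $K_\nu(\br)$ tends in mean to its value for two half-spaces. By homogeneity this convergence is uniform in $\br$. The ergodic theorem now shows that $\cG/A$ converges in mean to a limit $g$, the spatial average of $-\sum_\nu K_\nu(\br)/\nu$ for two half-spaces. From here on $F/A$ stands for $k_BT\sum_n'g(\xi_n)$.

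For half-spaces we use the Bloch decomposition of homogeneous random operators \cite{pf}. All the above operators preserve the class of fields of the form $e^{i\bk\cdot\br}$ times a laterally homogeneous random field. On this class the scalar product is $(f,f')=\int dz\,\langle\bar f\cdot f'\rangle$ for fields and $\langle\bar\alpha\cdot\alpha'\rangle$ for amplitudes. If $O$ is such an operator and $\phi$ is non-random, then $\langle(\phi,O\phi)\rangle=\int d\bk\,(2\pi)^{-2}(\tilde\phi(\bk),O\tilde\phi(\bk))$. The operator bounds above hold for almost every $\bk$.

We begin with large separations. Fix one slab, a wave-vector $\bk$ and a non-random amplitude $\alpha$ with $|\alpha|=1$. Let ${\cal E}=(1+\Gamma\chi^{(e)})^{-1}W\alpha$, so that $E=\theta(z){\cal E}$ is the wave transmitted into the effective medium. As in the usual two-scale ansatz \cite{jko}, we let it modulate the bulk fluctuations:
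\begin{equation}
U=E_jX_j,\quad V=E_jY_j,\quad s=(1-\Gamma)U+\Gamma V .
\end{equation}
Repeated Cartesian indices are summed. These three fields have zero mean, and $(U,V)=0$. Equation (\ref{bulk}) gives $\chi({\cal E}+U)=\chi^{(e)}E+V-U$, and hence $(1+\Gamma\chi)({\cal E}+U)=W\alpha+s$. It follows that
\begin{align}
\cT W\alpha&=\chi^{(e)}E+V-U-\cT s,\label{pol}\\
(R-R^{(e)})\alpha&=W^\dagger(V-U-\cT s).\label{off}
\end{align}
We take the scalar product of Eq.~(\ref{off}) with $\alpha$. Zero-mean fields are orthogonal to non-random ones, so the result is $-(\cT W\alpha,s)$. By Eq.~(\ref{pol}) this equals $(U-V,s)+(s,\cT s)$, and we obtain the exact identity
\begin{align}
(\alpha,\delta R\,\alpha)={}&(U,(1-\Gamma)U)-(V,\Gamma V)\nonumber\\
&+2\re(U,\Gamma V)+(s,\cT s).
\label{diag}
\end{align}
Here $\delta R$ is the Hermitian $2\times2$ matrix by which the mean specular reflection differs from $R^{(e)}$. Put $Q=(U,(1-\Gamma)U)+(V,\Gamma V)$. In the eigenbasis of $\Gamma$ the field $s$ is a convex combination of $U$ and $V$, so $\|s\|^2\le Q$. Together with Eq.~(\ref{mirror}) this gives
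\begin{equation}
\begin{gathered}
|(\alpha,\delta R\,\alpha)|\le CQ+2|(U,\Gamma V)|,\\
\|(R-R^{(e)})\alpha\|^2\le CQ .
\end{gathered}
\label{reduce}
\end{equation}
The right-hand sides involve only two-point functions of the bulk fields.

To estimate them we need the Fourier transform $\tilde E(p)=\int_0^\infty dz\,e^{-ipz}E(z)$. With $P=(\rho^2+p^2)^{1/2}$, it satisfies
\begin{equation}
|E(0)|\le C\rho^{1/2},\qquad
\Big|\tilde E(p)-\frac{E(0)}{\rho+ip}\Big|\le\frac{C\rho^{3/2}}{P^2}.
\label{Ebound}
\end{equation}
Indeed, in $z>0$ we have $\nabla\times E=-\kappa B$, $\nabla\times B=\kappa\epsilon^{(e)}E$ and $\nabla\cdot\epsilon^{(e)}E=\nabla\cdot B=0$, where $B=0$ if $\kappa=0$. The pair $\Psi=(E,B)$ has norm at most $C$, because $\kappa^{-1}\nabla\times W\alpha$ (in $z>0$) and the operator $\kappa^{-1}\nabla\times\Gamma$ have norm at most one. The four equations express $\partial_z\Psi$ as a constant matrix of norm at most $C\rho$ times $\Psi$. Hence $|\Psi(0)|^2\le2\|\Psi\|\|\partial_z\Psi\|\le C\rho$. After Fourier transformation they become a linear system for $\tilde\Psi(p)$, with a source bounded by $C|\Psi(0)|$. Its matrix is homogeneous of degree one in $(\kappa,\bk,p)$, and is injective away from the origin because $\epsilon^{(e)}>0$. By compactness, $|\tilde\Psi|\le C\rho^{1/2}/P$. The same argument applies to the solution $\partial_z\Psi$, with an extra factor $\rho$. Finally, $(\rho+ip)\tilde E-E(0)$ is the transform of $\rho E+\partial_zE$, which proves Eq.~(\ref{Ebound}).

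Let $\tilde X_j(\bq)\parallel\bq$ and $\tilde Y_j(\bq)\perp\bq$ be the spectral amplitudes of the bulk fields relative to $\mu$, so that $\sum_j(|\tilde X_j|^2+|\tilde Y_j|^2)=1$. They may carry a multiplicity index, which is summed in all products. The fields $U$ and $V$ are represented by $\tilde U=\tilde E_j\tilde X_j$ and $\tilde V=\tilde E_j\tilde Y_j$. Scalar products become integrals over $d\mu(\bq)\,dp/2\pi$, and $\Gamma$ becomes $\Gamma(\bq+\bp)$ with $\bp=\bk+p\hz$. Writing $D=\kappa^2+|\bq+\bp|^2$, we find
\begin{align}
\tilde U^\dagger(1-\Gamma)\tilde U&=|\bq\times\bp|^2|\tilde U|^2/(q^2D),\label{uu}\\
\tilde V^\dagger\Gamma\tilde V&=(\kappa^2|\tilde V|^2+|\bp\cdot\tilde V|^2)/D,\label{vv}\\
\tilde U^\dagger\Gamma\tilde V&=\frac{(\bq\cdot\tilde U)^\dagger(\bp\cdot\tilde V)}{q^2}\;
\frac{\bq\cdot(\bq+\bp)}{D}.\label{uv}
\end{align}
All three are at most $C\rho/P^2$ in modulus, since $0\le\Gamma\le1$. For $P\le q/2$ we also have $D\ge q^2/4$, and the last fraction in Eq.~(\ref{uv}) is $1+O(P/q)$. Thus Eqs.~(\ref{uu}) and (\ref{vv}) are bounded by
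\begin{equation}
C\rho\,\min(P^{-2},q^{-2}).
\label{major}
\end{equation}
The same is true of Eq.~(\ref{uv}) once its first fraction has been subtracted in the region $P\le q/2$. The integral of (\ref{major}) over $p$ is at most $C\min(1,\rho/q)$.

The subtracted term integrates over $p$ to $q^{-2}(\bq\cdot\tilde X_j)^\dagger({\bf e}_m\cdot\tilde Y_l)J_{jlm}(q)$, where
\begin{equation}
J_{jlm}(q)=\int_{P\le q/2}\frac{dp}{2\pi}\,\overline{\tilde E_j}\,\tilde E_l\,({\bf e}_m\cdot\bp).
\end{equation}
By Eq.~(\ref{Ebound}) the integrand is an odd function of $p$ plus $O(\rho^2/P^2)$. Hence $|J(q)|\le C\rho$ and $|J(q)-J(\infty)|\le C\rho^2/q$. Moreover $J(q)=0$ for $q<2\rho$, so this term too is at most $C\min(1,\rho/q)$. Integrating over $\mu$ gives $Q+|(U,\Gamma V)|\le CM(\rho)$, and by Eq.~(\ref{reduce})
\begin{equation}
\|\delta R\|+\|(R-R^{(e)})\alpha\|^2\le CM(\rho).
\label{Rbound}
\end{equation}

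We now insert $N_i=N_i^{(e)}+S(R_i-R_i^{(e)})S$ into the $2\nu$ factors of Eq.~(\ref{series}) and average. Terms with no difference factor sum to the Lifshitz value $g^{(e)}$ for the effective half-spaces. Terms with exactly one involve only $\delta R_i$, and sum to
\begin{align}
{\cal L}[\delta R]=-\int\frac{d\bk}{(2\pi)^2}\,{\rm tr}\Big[&\big(e^{2\rho\ell}-R_1^{(e)}R_2^{(e)}\big)^{-1}\nonumber\\
\times\big(\delta R_1R_2^{(e)}&+R_1^{(e)}\delta R_2\big)\Big].
\label{linear}
\end{align}
The other terms fall into $\nu(2\nu-1)$ groups, according to the positions of the first and last difference factors. Within a group the factors between these two sum back to full $N_i$, which are bounded by Eq.~(\ref{contract}). The two difference factors act, to the left and to the right respectively, on non-random amplitudes. Since $\sum_\nu(2\nu-1)\Delta_\Lambda^{2\nu-2}\le C$,
\begin{align}
&\big|\langle g\rangle-g^{(e)}-{\cal L}[\delta R]\big|\nonumber\\
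&\qquad\le C\int d\bk\,e^{-\rho\ell}\max_{i,\alpha}\|S(R_i-R_i^{(e)})\alpha\|^2 .
\label{rem}
\end{align}
Let $M=M_1+M_2$. Using Eq.~(\ref{Rbound}), $M(\rho)\le(1+\rho\ell)M(1/\ell)$ and $k\,dk=\rho\,d\rho$, we arrive at
\begin{equation}
|\langle g\rangle-g^{(e)}|\le C\,\frac{e^{-\kappa\ell/2}}{\ell^2}\,M(1/\ell).
\label{main1}
\end{equation}
For the fluctuations we group the terms of Eq.~(\ref{local}) by the last difference factor only. This factor acts on a non-random function whose Fourier transform is bounded by $e^{-\rho\ell/2}$. The Schwarz inequality bounds the mean square of $\sum_\nu(K_\nu-K_\nu^{(e)})/\nu$ by $C\int d\bk\,e^{-\rho\ell}\int d\bk\,e^{-\rho\ell}M(\rho)$. Spatial averaging cannot increase a mean square, and so
\begin{equation}
\big\langle(g-g^{(e)})^2\big\rangle^{1/2}\le C\,\frac{e^{-\kappa\ell/2}}{\ell^2}\,M(1/\ell)^{1/2}.
\label{main2}
\end{equation}
Both bounds hold for all $\ell>0$ and $\kappa\ge0$. Their derivation also holds for complex $\ell$, with $\re\ell$ on the right. Cauchy's formula then gives the corresponding bounds for the force, with one more factor $1/\ell$ and with $e^{-\kappa\ell/4}$.

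At fixed $T>0$ the terms with $n\ge1$ are exponentially small at large $\ell$. Therefore, for every ergodic disorder obeying Eq.~(\ref{contrast}), we have in mean square
\begin{equation}
\begin{gathered}
\lim_{\ell\to\infty}\ell^2F/A=-H^*,\\
H^*=\frac{k_BT}{16\pi}\int\frac{d\hk}{2\pi}\,{\rm Li}_3(\Delta_1^*\Delta_2^*).
\end{gathered}
\label{hamaker}
\end{equation}
Here ${\rm Li}_3(x)=\sum_{\nu\ge1}x^\nu/\nu^3$, and $\Delta^*=(\epsilon^*-\epsilon_0)/(\epsilon^*+\epsilon_0)$ is the electrostatic reflection coefficient of the effective medium, with
\begin{equation}
\epsilon^*(\hk)=\big[\epsilon^{(e)}_{zz}\,(\hk\cdot\epsilon^{(e)}\hk)-(\hz\cdot\epsilon^{(e)}\hk)^2\big]^{1/2}.
\end{equation}
For layers this is $(\langle\epsilon\rangle/\langle1/\epsilon\rangle)^{1/2}$, the value found in Ref.~\cite{dean1}.

The rate is explicit when the disorder has finite range $\lambda$, meaning that the values of $\epsilon$ in regions at least $\lambda$ apart are independent. Theorem 1 of Armstrong, Kuusi and Mourrat \cite{akm} (see also Ref.~\cite{go}) implies that the averages of $X_j$ and $Y_j$ against the heat kernel of $\epsilon^{(e)}$ of width $L\ge\lambda$ then have mean square at most $C(\lambda/L)^3$. In terms of the spectrum,
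\begin{equation}
\mu(q\le q_0)\le C(\lambda q_0)^3 .
\label{akm}
\end{equation}
Also, $\langle X_j\cdot\epsilon X_j\rangle=-\langle X_j\cdot(\epsilon-\langle\epsilon\rangle){\bf e}_j\rangle$ by Eq.~(\ref{bulk}), so the total mass of $\mu$ is at most $Cv$, where $v=\langle|\epsilon-\langle\epsilon\rangle|^2\rangle$. Taking the smaller of these two bounds in $a=\int_0^\infty dq_0\,q_0^{-2}\mu(q\le q_0)$ gives $a\le C\lambda v^{2/3}$. With $v$ the larger of the two variances, Eq.~(\ref{main1}) becomes
\begin{align}
\frac{|\langle F\rangle-F^{(e)}|}{A}
&\le C\,\frac{\lambda}{\ell}\,\frac{k_BT}{\ell^2}{\sum_n}'v(\xi_n)^{2/3}e^{-\xi_n\ell/2c}\nonumber\\
&\le C\,\frac{\lambda}{\ell}\Big(\frac{k_BT}{\ell^2}+\frac{\hbar c}{\ell^3}\Big).
\label{rate}
\end{align}
This holds at all separations and temperatures, with arbitrary dispersion. For the usual decay $v=O(\xi^{-4})$ the sum converges without the exponential, so the factor $\lambda/\ell$ is gained in the non-retarded regime as well.

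Layered media do not have finite range in this sense, but for scalar $\epsilon(z)$ we can use Eq.~(\ref{reduce}) directly. The field $U$ is normal to the faces and proportional to $1/\epsilon-\langle1/\epsilon\rangle$, while $V$ is tangential and proportional to $\epsilon-\langle\epsilon\rangle$. The blocks of $\Gamma$ and $1-\Gamma$ that occur have kernels in $z-z'$ bounded by $\rho/2$. If the auto- and cross-correlations of $\epsilon$ and $1/\epsilon$ are absolutely integrable, $M(\rho)$ may therefore be replaced by a constant times $\rho$. The mean Hamaker coefficient then has an error $O(1/\ell)$ and its fluctuations are $O(\ell^{-1/2})$. These are the orders found for weak disorder in Ref.~\cite{dean2}.

We next compute the first correction to $g^{(e)}$ for given fields $\epsilon_i$, assuming only that $a$ is finite for both. Let $\Pi$ be the longitudinal projector, that is $\Gamma$ at $\kappa=0$, $\bk=0$. Define fields $U_j^0$ and $V_j^0$ by their amplitudes $(1-\Pi)\tilde X_j/ip$ and $\Pi\tilde Y_j/ip$. They are transverse and longitudinal respectively, and are generated by the cut:
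\begin{equation}
\nabla\times U_j^0=\delta(z)\,\hz\times X_j,\qquad
\nabla\cdot V_j^0=\delta(z)\,\hz\cdot Y_j .
\label{sources}
\end{equation}
Their squared amplitudes are at most $C\min(p^{-2},q^{-2})$, whose integral is $Ca$. The same function bounds (\ref{major}) divided by $\rho$, so we may take $\rho\to0$ by dominated convergence, uniformly in the direction of $(\kappa,\bk)$.

Put $U^0=E_j(0)U_j^0$, $V^0=E_j(0)V_j^0$ and $s^0=U^0+V^0$. The first two terms of Eq.~(\ref{diag}) are then $\|U^0\|^2-\|V^0\|^2+o(\rho)$, and $\|s-s^0\|=o(\rho^{1/2})$. The symbol of $\Gamma$ tends to that of $\Pi$ almost everywhere, so $\cT$ tends strongly to $\cT_0=\chi(1+\Pi\chi)^{-1}$. The last term of Eq.~(\ref{diag}) is thus $(s^0,\cT_0s^0)+o(\rho)$. In the cross term, the part bounded by (\ref{major}) has a limit proportional to $\hz\cdot\tilde Y_l$ times the principal value
\begin{equation}
\int\frac{dp}{p}\,\frac{\bq\cdot(\bq+p\hz)}{|\bq+p\hz|^2}
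=\int dp\Big[\frac1p-\frac{p+q_z}{|\bq+p\hz|^2}\Big]=0 .
\end{equation}
(If $\bq\parallel\hz$, the factor $\hz\cdot\tilde Y_l$ vanishes.) Only the part containing $J$ survives.

The remaining limits combine into a minimum principle. Write $\epsilon=1+\chi$ in all space, and let $u=(1+\Pi\chi)^{-1}s^0$. Then $(1-\Pi)u=U^0$, $\Pi\epsilon u=V^0$ and $\cT_0s^0=(\epsilon-1)u$. These relations give
\begin{align}
\|U^0\|^2&-\|V^0\|^2+(s^0,\cT_0s^0)=(U^0,\epsilon u)-(V^0,u)\nonumber\\
&=\min_{(1-\Pi)u=U^0}\big[(u,\epsilon u)-2\re(V^0,u)\big]\nonumber\\
&\equiv\overline{E_j(0)}\,\Sigma_{jl}\,E_l(0),
\label{sigma}
\end{align}
since $\Pi\epsilon u=V^0$ is the Euler equation of the minimum. The tensor $\Sigma$ is an excess susceptibility of the face, of the kind familiar in surface optics \cite{bv}. We have shown that $\delta R=R'+o(\rho)$, where
\begin{equation}
\begin{gathered}
(\alpha,R'\alpha)=\overline{E_j(0)}\Sigma_{jl}E_l(0)+2\re\gamma_{jlm}J_{jlm}(\infty),\\
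\gamma_{jlm}=\int d\mu(\bq)\,q^{-2}(\bq\cdot\tilde X_j)^\dagger({\bf e}_m\cdot\tilde Y_l).
\end{gathered}
\label{Rprime}
\end{equation}
The matrix $R'$ is homogeneous of degree one in $(\kappa,\bk)$.

Diffuse reflection, which is the right-hand side of Eq.~(\ref{rem}), does not contribute at this order. To see this we show that $\|SW^\dagger(V-U-\cT s)\|^2=o(\rho)$ when $\rho\to0$ and $\ell\to\infty$. By Eq.~(\ref{mirror}), applied to $SU$ and $SV$, the terms in $U$ and $V$ are bounded by the integral for $Q$ with an extra factor $e^{-|\bk+\bq_\parallel|\ell}$, where $\bq_\parallel$ is the lateral part of $\bq$. For $\bq_\parallel\ne0$ this factor tends to zero. For $\bq_\parallel=0$, Eqs.~(\ref{uu}) and (\ref{vv}) are $O(\rho^3)$ at almost every $p$. Dominated convergence therefore gives $o(\rho)$. Next, up to $o(\rho^{1/2})$ the field $\cT s$ is a combination of three fixed fields with coefficients $E_j(0)$. If $f$ vanishes for $z>z_0$, the Schwarz inequality gives
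\begin{equation}
\|SW^\dagger f\|^2\le z_0\|f\|^2\sup_{x>0}xe^{-x\ell}\le\frac{z_0}{\ell}\|f\|^2 .
\end{equation}
Such fields are dense, so $SW^\dagger f\to0$ for any fixed $f$, uniformly in $\kappa$ and $\bk$. This proves the claim. We now rescale $\rho$ by $1/\ell$ in Eqs.~(\ref{linear}) and (\ref{rem}), and use Eq.~(\ref{Rbound}) for domination. The result is
\begin{equation}
\langle g\rangle=g^{(e)}+{\cal L}[R']+o(\ell^{-3})\,e^{-\kappa\ell/2},
\label{next}
\end{equation}
uniformly in $\kappa$. The correction ${\cal L}[R']$ is $\ell^{-3}$ times a function of $\kappa\ell$. For non-dispersive media at $T=0$, its integral over frequency is the exact $\ell^{-4}$ term of the energy.

The result is simplest for isotropic media, by which we mean that the statistics is invariant under rotations and reflections. Then $\epsilon^{(e)}=\epsilon^*$ is a scalar and $\Sigma$ is diagonal, with $\Sigma_{xx}=\Sigma_{yy}$. Inversion symmetry makes the integrand of $\gamma$ odd in $\bq$, so $\gamma=0$. At $\kappa=0$ only the TM wave is present, and $E(0)=\sqrt{2k}\,(\hk+i\hz)/(\epsilon^*+1)$. We now restore $\epsilon_0$, which multiplies $\epsilon$, $V^0$ and $\Sigma$ and leaves the form of Eq.~(\ref{sigma}) unchanged. Then $R'=2kb$, with
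\begin{equation}
b=\frac{\epsilon_0\,\sigma}{(\epsilon^*+\epsilon_0)^2},\qquad\sigma=\Sigma_{xx}+\Sigma_{zz}.
\end{equation}
Carrying out the integral (\ref{linear}), we obtain at any fixed $T>0$
\begin{align}
\frac{\langle F\rangle}{A}={}&-\frac{H^*}{\ell^2}
-\frac{k_BT}{8\pi\ell^3}\,(b_1\Delta_2^*+b_2\Delta_1^*)\,
\frac{{\rm Li}_3(\Delta_1^*\Delta_2^*)}{\Delta_1^*\Delta_2^*}\nonumber\\
&+o(\ell^{-3}),
\label{third}
\end{align}
where the last ratio is one if $\Delta_1^*\Delta_2^*=0$. When $\Delta_1^*\Delta_2^*\ne0$ this can be written as
\begin{equation}
\begin{gathered}
\frac{\langle F\rangle}{A}=-\frac{H^*}{(\ell-d_1-d_2)^2}+o(\ell^{-3}),\\
d_i=\frac{\epsilon_0\,\sigma_i}{\epsilon_i^{*2}-\epsilon_0^2}.
\end{gathered}
\label{shift}
\end{equation}
Each random slab thus acts as its effective medium with the face advanced by $d_i$. This length is the analogue for a composite of the reference plane of Zaremba and Kohn \cite{zk}. If instead $\epsilon_1^*=\epsilon_0$, the effective medium interaction vanishes at this order, and Eq.~(\ref{third}) leaves the term $-k_BTb_1\Delta_2^*/8\pi\ell^3$, which is due entirely to the disorder.

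The correction is generically present, because for any non-uniform isotropic medium $\sigma$ is a strictly increasing function of $\epsilon_0$. To prove this, note that $\epsilon_0$ enters Eq.~(\ref{sigma}) only through the term $\epsilon_0\int_{z<0}dz\,\langle|u|^2\rangle$. Hence $\sigma=\frac12(\Sigma_{xx}+\Sigma_{yy})+\Sigma_{zz}$ increases strictly unless, for some $\epsilon_0$, the minimizers $u_j$ for $E(0)={\bf e}_j$ all vanish in $z<0$. Suppose that they do. By reflection symmetry the minimizers $u_j'$ for the complementary cut, which keeps the material in $z<0$, vanish in $z>0$. The two cuts have opposite sources (\ref{sources}). Thus $u_j+u_j'$ is longitudinal and $\epsilon(u_j+u_j')$ is transverse, where $\epsilon$ is now the uncut bulk field. The two are orthogonal, so $u_j+u_j'=0$. As the supports are disjoint, $u_j=0$, and then $\hz\times X_j=0$ and $\hz\cdot Y_j=0$. By isotropy the same holds for every axis. So $X_j=Y_j=0$, and by Eq.~(\ref{bulk}) the medium is uniform, which is a contradiction.

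It follows that for two statistically identical, non-uniform, isotropic slabs the $\ell^{-3}$ term of Eq.~(\ref{third}) vanishes for at most two values of $\epsilon_0$: the value $\epsilon^*$ and a possible zero of $\sigma$. In particular, the rate in Eq.~(\ref{rate}) cannot be improved.

For weak disorder $\sigma$ has a closed form. Let $\epsilon=\epsilon_m+\delta\epsilon$, where $\delta\epsilon$ is a small parameter $t$ times a bounded, isotropic scalar field of zero mean and finite range. To first order, a Fourier mode $\widetilde{\delta\epsilon}$ produces the modes $-\widetilde{\delta\epsilon}\,\hat\bq\hat q_j/\epsilon_m$ of $X_j$ and $\widetilde{\delta\epsilon}\,({\bf e}_j-\hat\bq\hat q_j)$ of $Y_j$. The neglected fields have variance $O(t^4)$ and still obey Eq.~(\ref{akm}). By the estimate used above for $a$, they change $U_j^0$ and $V_j^0$, whose norms are $O(t)$, by $O(t^{4/3})$. Up to $O(t^{7/3})$ we may therefore use the first-order fields in Eq.~(\ref{sigma}) and set $\epsilon=\epsilon_m$ in $z>0$.

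The modes now decouple. On the two sides of the face, $u$ is the gradient of the potential $(\psi\pm\eta/2)e^{i\bq_\parallel\cdot\br-q_\parallel|z|}$. Its jump $\eta=i\widetilde{\delta\epsilon}\,\hat q_j/(\epsilon_mq)$ is fixed by Eq.~(\ref{sources}). With $w=\widetilde{\delta\epsilon}\,(\delta_{jz}-\hat q_z\hat q_j)$, the quantity to be minimized over $\psi$ is
\begin{equation}
q_\parallel\epsilon_m|\psi+\eta/2|^2+q_\parallel\epsilon_0|\psi-\eta/2|^2+2\re\bar w\psi .
\end{equation}
Putting $q_\parallel=q\sin\vartheta$, we find the minimum
\begin{equation}
\frac{|\widetilde{\delta\epsilon}|^2}{q(\epsilon_m+\epsilon_0)}
\Big[\frac{\epsilon_0}{\epsilon_m}\hat q_j^2\sin\vartheta
-\frac{(\delta_{jz}-\hat q_z\hat q_j)^2}{\sin\vartheta}\Big].
\end{equation}
Summed over $j=x,z$ and averaged over directions, the bracket is $(\pi/32)(5\epsilon_0/\epsilon_m-7)$. The power spectrum of $\delta\epsilon$ divided by $q$ integrates to $(2/\pi)\int_0^\infty dx\,G(x)$, where $G(|\bx|)=\langle\delta\epsilon(0)\delta\epsilon(\bx)\rangle$. Hence
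\begin{equation}
\sigma=-\frac{7\epsilon_m-5\epsilon_0}{16\,\epsilon_m(\epsilon_m+\epsilon_0)}
\int_0^\infty dx\,G(x)+O(t^{7/3}).
\label{weak}
\end{equation}
For $\epsilon_m>\epsilon_0$ this gives $d<0$. Two such slabs thus attract less strongly at large $\ell$ than their effective media do.

We turn finally to the thermal term $F_0=k_BTAg(0)/2$ at small separations. Measuring lengths in units of $\ell$ replaces $\epsilon_i(\bx)$ by $\epsilon_i(\ell\bx)$. A bounded, measurable, homogeneous field is continuous in mean square. Therefore, on square-integrable random fields, multiplication by $\epsilon_i(\ell\bx)$ tends strongly to multiplication by $\epsilon_i(0)$ as $\ell\to0$. By continuity of $\cT$, each $\ell^2K_\nu(0)$ tends in mean square to its value for uniform slabs with the tensors $\epsilon_i(0)$, and Eq.~(\ref{contract}) allows us to sum over $\nu$. For scalar $\epsilon_i$ we obtain
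\begin{equation}
\lim_{\ell\to0}\frac{\ell^2\langle F_0\rangle}{A}
=-\frac{k_BT}{16\pi}\big\langle{\rm Li}_3(\Delta_1\Delta_2)\big\rangle,
\end{equation}
where the $\Delta_i=(\epsilon_i-\epsilon_0)/(\epsilon_i+\epsilon_0)$ are taken at two facing points. This extends the short-distance formula of Ref.~\cite{dean1} to three-dimensional, possibly discontinuous, disorder. If the pair of slabs is ergodic under lateral translations, as independent slabs of finite range are, then $F/A$ is non-random at every $\ell$. The sample dependence found in Ref.~\cite{dean1} comes from the absence of lateral averaging in a layered medium.

In summary, the effective medium approximation to the Casimir interaction is asymptotically exact for any ergodic disorder of bounded contrast, and its error is controlled by the spectrum of the bulk field fluctuations alone. For disorder of finite range the leading error is of relative order $\lambda/\ell$ and is given by Eq.~(\ref{next}). In the thermal regime, for isotropic media, it has the form of an offset in the separation, so it would be absorbed in a fit that treats the point of contact as a free parameter. Our proofs assume flat faces and a local response, and they use the bound (\ref{contrast}). Rough faces, conducting inclusions at zero frequency and unbounded distributions such as the log-normal one of Ref.~\cite{dean2} are not covered.

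\end{document}
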